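\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}\newcommand{\Y}{\mathcal Y}
\newcommand{\OO}{\mathcal O}\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathsf P}\newcommand{\m}{\mathfrak m}
\newcommand{\aaa}{\mathfrak a}\newcommand{\one}{\mathbf 1}
\newcommand{\bi}{\mathbf i}\newcommand{\bs}{\mathbf s}
\newcommand{\tr}{\triangleright}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}

\title{Classification of All Bicovariant First Order Differential Calculi on the Quantum Groups $G_q$}
\author{Claude}
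\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected simple complex algebraic group and suppose that $q$ is not a root of unity. We classify the bicovariant first order differential calculi on $\OO(G_q)$, assuming neither finite dimension nor irreducibility. They correspond to sieves in an explicit category of bimodules over a polynomial ring, built from the action of the affine Weyl group on a maximal torus $T$. Near a point of $T/W$ a calculus is given by finitely many modules over a power series ring, subject to conditions which depend only on a pair of finite reflection groups. We deduce a multiplicity formula and a criterion for a calculus to be inner.
\end{abstract}

AMS subject classification: 17B37, 58B32, 20F55

\section{Introduction}

A quantum group carries many differential structures. Woronowicz \cite{Wo} reduced the search for the bicovariant \emph{first order differential calculi} (FODC) on a Hopf algebra to an algebraic problem: find the right ideals in $\ker\varepsilon$ which are invariant under the adjoint coaction.

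The known classifications for the standard quantum groups concern finite dimensional calculi. After \cite{SS} and \cite{Ma2}, Heckenberger and Schm\"udgen \cite{HS} settled this case for $SL_q(n+1)$ and $Sp_q(2n)$ with $q$ transcendental. Such a calculus is inner, and it is a direct sum of irreducible calculi, each labelled by a simple module and an element of the centre of $G$. Baumann and Schmitt \cite{BS} treated all simply connected semisimple groups for generic $q$, and Lee \cite{Le} the finite dimensional $*$-calculi. In infinite dimension, the theory of the locally finite part of $\U_q(\mathfrak g)$ \cite{JL,Jo,VY} describes primitive ideals and simple Yetter--Drinfeld modules. It also relates ideals with a fixed central character to submodules of Verma modules. A general calculus, however, has no central character and is not a direct sum of irreducible ones.

The present paper removes the restriction on the dimension, for every simple group and every $q$ which is not a root of unity. Theorem \ref{main} identifies the whole lattice of bicovariant FODC with a lattice defined in terms of commutative algebra on the torus $T$. The parameter $q$ enters only through one affine reflection and the base point $q^{2\rho}$. The dimension formula of \cite{HS} becomes a multiplicity formula (Corollary \ref{fintype}). Innerness is no longer automatic and amounts to $n$ conditions at the base point, where $n$ is the rank (Corollary \ref{inner}). The finite dimensional classification is a special case (Corollary \ref{findim}).

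The proof combines several classical ideas. The determinant in \ref{s-prv} is that of \cite{PRV}, quantized in \cite{JL}; the use of canonical bases follows \cite{Bau}. We include a proof which covers all our values of $q$. The passage from ideals to Verma modules is that of Bernstein and Gelfand \cite{BG}. Subsection \ref{s-local} adapts the method of Soergel \cite{So1,So2} and Fiebig \cite{Fi}. These tools describe a calculus near one point of $T/W$. To glue the local descriptions we use a Whittaker functor in the spirit of Kostant, Backelin \cite{Ba} and Sevostyanov \cite{Se}. Related descriptions of Harish-Chandra bimodules are given in \cite{BF} for $U(\mathfrak g)$, in \cite{CK} for quantum $SL(n)$, and in \cite{Vu} at roots of unity.

Section 2 translates calculi into sieves in a category $\F$ and introduces the category $\Y$ in which the answer is expressed. Section 3 compares $\F$ and $\Y$ locally. The main results are stated and proved in Section 4. Section 5 computes the local data explicitly in small rank.

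Two limitations should be stated. Roots of unity are not treated. Moreover, the answer is not a discrete list, and it cannot be one: every ideal of the polynomial ring $\C[T]^W$ which vanishes at the base point gives a different calculus. We solve the defining conditions of a sieve in closed form only in the cases of Section 5.

We use the following notation. Except in Corollary \ref{isog}, $G$ is simply connected. The symbols $\Phi,\alpha_i,\omega_i,\rho,P,Q,W$ have their usual meaning, short roots have square length $2$, and $q_\beta=q^{(\beta,\beta)/2}$, $q_i=q_{\alpha_i}$. We fix a logarithm of $q$. The value of $t\in T=\Hom(P,\C^\times)$ at $\lambda$ is $t^\lambda$, and $q^\mu\in T$ is the point $\lambda\mapsto q^{(\lambda,\mu)}$. We put $\T=\C[T]$. The Drinfeld--Jimbo algebra $\U$ has generators $E_i,F_i,K_\lambda$ ($\lambda\in P$) with
\[
\Delta E_i=E_i\otimes K_{\alpha_i}+1\otimes E_i,\qquad
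\Delta F_i=F_i\otimes1+K_{-\alpha_i}\otimes F_i ,
\]
and $\U^-$ is generated by the $F_i$. The letters $V,V'$ denote finite dimensional $\U$-modules with weights in $P$. The Hopf algebra $\A=\OO(G_q)$ is the direct sum of the coefficient spaces $\mathcal C(\lambda)$ of the simple modules $V(\lambda)$. Points of $T$ act on each $V$, so they are characters of $\A$.

\section{Bicovariant first order differential calculi and sieves}

\subsection{Basic concepts}\label{s-basic}

The right adjoint coaction of $\A$ corresponds to the $\U$-action $(x\tr a)(y)=a(S(x_{(1)})yx_{(2)})$. An \emph{invariant ideal} is a right ideal of $\A$ which is stable under this action. By \cite{Wo}, isomorphism classes of bicovariant FODC $\Gamma$ correspond bijectively to invariant ideals $I\subseteq\A^+=\ker\varepsilon$. The space of left invariant forms is ${}_{\rm inv}\Gamma=\A^+/I$, and its $\U$-invariants are the biinvariant forms. Quotient calculi correspond to larger ideals, and sums of calculi to intersections. The calculus is inner if and only if some invariant $\theta\in\A^+/I$ satisfies $\theta a=a+I$ for all $a\in\A^+$.

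Let $\mathcal K$ be a category which is linear over a commutative ring and has a distinguished object $\one$. A \emph{sieve} in $\mathcal K$ is a family of submodules $N(X)\subseteq\Hom(X,\one)$ such that
\[
N(X)\circ\Hom(X',X)\subseteq N(X').
\]
It is \emph{proper} if it does not contain $\mathrm{id}_\one$. A sieve extends uniquely to finite direct sums and to direct summands of objects. If $\mathcal K$ is a direct sum of two subcategories, its sieves are those of the summand containing $\one$. We write $\mathcal K\otimes Z'$ for the category obtained by extending scalars to a flat algebra $Z'$ and adjoining sums and summands.

\subsection{The covariantized algebra}

Define an algebra homomorphism $\A\to\T$, $a\mapsto\tilde a$, by $\tilde a(t)=a(q^{2\rho}t^{-1})$. The algebra $Z$ of $\U$-invariants in $\A$ has the basis $z_\lambda=\mathrm{Tr}_{V(\lambda)}(K_{-2\rho}\,\cdot\,)$, and $\tilde z_\lambda(t)=\mathrm{Tr}_{V(\lambda)}t^{-1}$. We thus identify $Z$ with the polynomial ring $\T^W$. By the Pittie--Steinberg theorem, $\T$ is free over $Z$. For $\chi\in T/W$ let $\m_\chi\subset Z$ be the maximal ideal and $Z_\chi$ the \emph{completion}. On $Z$ the counit is evaluation at the class $\chi_0$ of $q^{2\rho}$.

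Let $\mathbf r$ be the universal $r$-form of the $R$-matrix whose first leg lowers weights, whose second leg raises weights, and whose diagonal part is $q^{-(\mu,\nu)}$ on $V_\mu\otimes V'_\nu$. Put $l'(a)=\mathbf r(\cdot\otimes a)$ and $l''(a)=\mathbf r(a\otimes\cdot)$. These are elements of $\U$. We recall Majid's transmutation \cite[7.4]{Ma1}. The product
\begin{equation}\label{bullet}
a\bullet b=\bigl(l'(Sb_{(1)})\tr a\bigr)b_{(2)}=\bigl(l''(a_{(2)})\tr b\bigr)a_{(1)}
\end{equation}
makes the space $\A$ a $\U$-module algebra $\B$, and $ab=(l'(b_{(1)})\tr a)\bullet b_{(2)}$. The map $\ell(a)=l'(a_{(1)})l''(a_{(2)})$ is an algebra homomorphism $\B\to\U$ with
\begin{equation}\label{ell}
\ell(x\tr a)=x_{(1)}\ell(a)S(x_{(2)}),\qquad
\Delta\ell(a)=l'(a_{(1)})l''(a_{(3)})\otimes\ell(a_{(2)}).
\end{equation}
By \eqref{bullet} we have $z\bullet a=a\bullet z=za$ for $z\in Z$. Every $\U$-module $M$ is a $\B$-module through $\ell$, and the action $\B\otimes M\to M$ is $\U$-linear.

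For $u\in T$ let $\mathsf M_u$ be the Verma module whose highest weight vector satisfies $K_\lambda m=u^\lambda q^{-(\lambda,\rho)}m$. The triangular form of $\mathbf r$ gives
\begin{equation}\label{top}
\ell(a)m=\tilde a(u^2)\,m+\text{terms of lower weight}.
\end{equation}
It also shows that $\ell$ maps the diagonal coefficient of a lowest weight vector of weight $-\lambda$ to $K_{2\lambda}$.

Let $\F$ be the $Z$-linear category with objects $V$ and morphisms
\[
\Hom_\F(V,V')=\Hom_\U(V,V'\otimes\B),
\]
composed by multiplication in $\B$. Its distinguished object is the trivial module. We put $H(V)=\Hom_\U(V,\A)=\Hom_\F(V,\one)$.

\begin{prop}\label{idsieve}
The map $I\mapsto\Hom_\U(-,I)$ is an isomorphism from the lattice of invariant ideals onto the lattice of sieves in $\F$.
\end{prop}

\begin{proof}
By \eqref{bullet} and its inverse, the invariant ideals are the $\U$-stable right ideals of $\B$. These give sieves. Conversely, a sieve is closed under composition with $\U$-linear maps. By complete reducibility it equals $\Hom_\U(-,I)$ for a unique submodule $I$. If $V'\subseteq I$, then each finite dimensional submodule of $V'\otimes\B$ defines a morphism into $V'$. Hence $V'\bullet\B\subseteq I$.
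\end{proof}

\subsection{Bimodules attached to the affine Weyl group}\label{s-bimod}

For $\beta\in\Phi$ and $k\in\mathbb Z$ put $s_{\beta,k}(t)=s_\beta(t)q^{2k\beta}$. The fixed set of this involution of $T$ is $\{t^\beta=q_\beta^{2k}\}$. The $s_{\beta,k}$ generate a faithful action of $\widehat W=W\ltimes Q$. Its Coxeter generators are $s_i=s_{\alpha_i,0}$ and $s_0=s_{\vartheta,1}$, where $\vartheta$ is the highest short root. For a word $\bi=(i_1,\dots,i_r)$ in $0,\dots,n$ set
\[
Y_\bi=\T\otimes_{\T^{s_{i_1}}}\T\otimes\cdots\otimes_{\T^{s_{i_r}}}\T,\qquad Y_\emptyset=\T .
\]
We regard $Y_\bi$ as a $Z$-bimodule through the two outer factors. Let $\Y$ be the category consisting of these bimodules and of $\one=Z$, with all bimodule maps as morphisms. Scalars are always extended on the right.

A point $\tau\in T$ is \emph{dominant} if $\tau^\beta\ne q_\beta^{-2k}$ for all $\beta>0$ and $k\ge1$. Every $W$-orbit contains such a point. Indeed, choose a homomorphism $v:\C^\times\to\mathbb R$ with $v(q)=1$ and move $v\circ\tau$ into the closed dominant chamber.

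Fix a dominant $\tau$ with class $\chi$. Let $\Phi[\tau]$ be the root system of all $\beta$ with $\tau^\beta=q_\beta^{2k_\beta}$ for some $k_\beta\in\mathbb Z$. It inherits a positive system from $\Phi$. Its Weyl group $W[\tau]$ acts on $P$ by
\[
w(\tau q^{2\mu})=\tau q^{2\,w*\mu},\qquad\text{so that}\quad
s_\beta*\mu=\mu-(k_\beta+\langle\mu,\beta^\vee\rangle)\beta .
\]
We call $\mu$ \emph{$\tau$-dominant} if $k_\beta+\langle\mu,\beta^\vee\rangle\ge0$ for all positive $\beta\in\Phi[\tau]$, and \emph{antidominant} if all these numbers are $\le0$. The weight $0$ is $\tau$-dominant. Let $W_\mu$ be the stabilizer of $\mu$ for the action $*$. Since $G$ is simply connected, the stabilizer in $W$ of a point $t\in T$ is generated by the $s_\beta$ with $t^\beta=1$ (Steinberg). Therefore $W_\mu$ is the full stabilizer of $\tau q^{2\mu}$ in $W$.

Write $t=\tau e^x$. The completion $R$ of $\T$ at $\tau$ becomes the power series ring in $x$, on which $W$ acts linearly, and $Z_\chi=R^{W_0}$. For a word $\bs=(r_1,\dots,r_m)$ in the simple reflections of $W[\tau]$ put
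\[
Y(\bs)=R\otimes_{R^{r_1}}R\otimes\cdots\otimes_{R^{r_m}}R .
\]
Let $\Y_\tau$ be the category of summands of finite sums of the $Z_\chi$-bimodules $Y(\bs)$. These are completed singular Soergel bimodules. By \cite{Wi}, the indecomposable objects $Y_p$ are indexed by the double cosets $p\in W_0\backslash W[\tau]/W_0$. Thus a sieve in $\Y_\tau$ is a \emph{finite} family of submodules
\[
N_p\subseteq H_p:=\Hom(Y_p,Z_\chi)\quad\text{with}\quad N_p\circ\Hom(Y_{p'},Y_p)\subseteq N_{p'} .
\]
These conditions depend only on $n$ and on the pair $W_0\subseteq W[\tau]$.

\begin{prop}\label{Ylocal}
The category $\Y\otimes Z_\chi$ is the direct sum of $\Y_\tau$ and a complementary subcategory.
\end{prop}

\begin{proof}
Let $\widehat W$ act on $P\otimes\mathbb R$ so that $s_{\beta,k}$ is the reflection in $\langle\,\cdot\,,\beta^\vee\rangle=k$. Let $\mathfrak A$ be the fundamental alcove. The reflections which fix $\tau$ are the $s_{\beta,k_\beta}$, $\beta\in\Phi[\tau]$. They generate a group $W'\cong W[\tau]$. Let $\mathfrak C$ be the chamber of $W'$ given by $\langle\,\cdot\,,\beta^\vee\rangle<k_\beta$ for all positive $\beta\in\Phi[\tau]$. Its walls correspond to the simple reflections of $W[\tau]$, and $0\in\bar{\mathfrak C}$.

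For $g\in\widehat W$ let ${}^gY(\bs)$ denote $Y(\bs)$ with $f\in\T$ acting on the left as $f\circ g$. We have $\T\otimes_ZZ_\chi=\bigoplus_{w\in W/W_0}{}^wR$. The representatives can be chosen with $w^{-1}\mathfrak A\subseteq\mathfrak C$, because $W_0$ permutes the chambers of $W'$ adjacent to $0$ transitively. Suppose that $g^{-1}\mathfrak A\subseteq\mathfrak C$, and put $r=g^{-1}s_ig$. Then
\[
\T\otimes_{\T^{s_i}}{}^gY(\bs)\cong
\begin{cases}{}^gY(\bs)\oplus{}^{s_ig}Y(\bs)&\text{if }r\tau\ne\tau,\\
{}^gY(r,\bs)&\text{if }r\tau=\tau.\end{cases}
\]
In the first case the neighbouring alcove $(s_ig)^{-1}\mathfrak A$ lies in $\mathfrak C$. In the second case $r$ is the reflection in a wall of $\mathfrak C$. Hence $Y_\bi\otimes Z_\chi$ is a sum of bimodules ${}^gY(\bs)$ with $g^{-1}\mathfrak A\subseteq\mathfrak C$. For $g\in W$ the twist does not affect $Z$. Every $\bs$ occurs with such a $g$: follow a gallery in $\mathfrak C$ which visits the required walls in turn and returns to its first alcove.

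Let $g^{-1}\mathfrak A\subseteq\mathfrak C$ and $g\notin W$. Then $g^{-1}(0)$ is a point of $\bar{\mathfrak C}$ different from $0$, so $g\notin WW'$. Over the fraction field of $R$, the left action of $Z$ on ${}^gY(\bs)$ has characters $z\mapsto z\circ gy$ with $y\in W'$. These differ from all characters $z\mapsto z\circ y'$ with $y'\in W'$. As the bimodules are free over $Z_\chi$, there are no nonzero maps between such a summand and an object of $\Y_\tau$, in either direction.
\end{proof}

\section{The adjoint action on $\OO(G_q)$}

\subsection{A determinant formula}\label{s-prv}

For $\phi\in H(V)$ define $\tilde\phi\in\T\otimes V_0^*$ by $v\mapsto\widetilde{\phi(v)}$.

\begin{prop}\label{prv}
The $Z$-module $H(V)$ is free of rank $\dim V_0$. Suppose that $t\in T$ has class $\chi$ and that $t^\beta\ne q_\beta^{2k}$ for all $\beta>0$, $k\ge1$. Then $\phi\mapsto\tilde\phi(t)$ induces a bijection $H(V)/\m_\chi H(V)\to V_0^*$.
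\end{prop}

\begin{proof}
We use two known facts. First, the module $V(\lambda)^*\otimes V(\lambda)$ is generated by one vector of weight zero, with the defining relations that $E_i^k$ and $F_i^k$ kill it for $k>\langle\lambda,\alpha_i^\vee\rangle$ \cite[23.3, 31.2]{Lu}. Hence the coefficient of $t^{-\lambda}$ in $\tilde\phi$ identifies $\Hom_\U(V,\mathcal C(\lambda))$ with the space $V_0^*[\lambda]$ of functionals which vanish on $V_0\cap F_i^kV$ for all these $i,k$. Second, $V$ has a weight basis such that each $F_i^kV$ is spanned by a subset of it. The canonical basis has this property \cite[14.3--14.4]{Lu}. It keeps it at our value of $q$, since $\dim F_i^kV$ is determined by the character of $V$.

Let $(\xi_j)$ be the dual basis of $V_0^*$. There are dominant weights $\lambda_j$ such that $V_0^*[\lambda]$ is spanned by the $\xi_j$ with $\lambda-\lambda_j$ dominant. Let $\phi_j:V\to\mathcal C(\lambda_j)$ correspond to $\xi_j$. The map $z_\mu\phi_j$ takes values in $\bigoplus_{\nu\le\lambda_j+\mu}\mathcal C(\nu)$, and its top component corresponds to $\xi_j$. By triangularity, the $\phi_j$ form a $Z$-basis of $H(V)$.

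Let $\delta\in\T$ be the determinant of the $\tilde\phi_j$. It remains to show that $\delta$ is a nonzero constant multiple of
\[
\Pi=\prod_{\beta>0}\Pi_\beta,\qquad
\Pi_\beta=\prod_{k\ge1}d_{\beta,k}^{\,\dim V_{k\beta}},\qquad
d_{\beta,k}=t^{\beta/2}-q_\beta^{2k}t^{-\beta/2}.
\]
We compute in the group algebra of $\frac12P$. Induction on $m$ gives
\begin{equation}\label{adF}
\widetilde{F_i^m\tr a}\,(t)=\prod_{k=1}^m(q_i^{-2k}t^{\alpha_i}-1)\cdot a\bigl((K_{\alpha_i}F_i)^mq^{2\rho}t^{-1}\bigr).
\end{equation}
Let $\U_i$ be generated by $E_i$, $F_i$ and the $K_\lambda$. Suppose that $v\in V_0$ generates a simple $\U_i$-module of dimension $2m+1$. The triangularity argument, applied to $\U_i$, shows that every $\widetilde{\phi(v)}$ lies in $\T^{s_i}f$. Here $f$ comes from the simple $\U_i$-module of highest weight $m\omega_i$, so it is $t^{-m\omega_i}$ times a polynomial of degree at most $m$ in $t^{\alpha_i}$. Since $v\in F_i^m\U_iv$, formula \eqref{adF} determines this polynomial up to a scalar. Thus $\widetilde{\phi(v)}$ is $d_{\alpha_i,1}\cdots d_{\alpha_i,m}$ times an $s_i$-invariant Laurent polynomial.

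Choose a basis of $V_0$ consisting of such vectors $v$. We find that $\delta/\Pi_{\alpha_i}$ is an $s_i$-invariant Laurent polynomial. The product $\Pi/\Pi_{\alpha_i}$ is $s_i$-invariant too. Hence $\delta/\Pi$ is $W$-invariant, and it has no pole along a divisor on which some $t^{\alpha_i}$ is constant. Every root is conjugate to a simple one, so $\delta/\Pi$ has no poles at all.

The unique monomial of lowest height in $\delta$ has exponent $-\sum_j\lambda_j$. In $\Pi$ it has exponent $-\frac12\sum_{\beta>0,k\ge1}(\dim V_{k\beta})\beta$. These weights agree, because both take the value $-\sum_{k\ge1}\dim V_{k\alpha_i}$ on $\alpha_i^\vee$. A $W$-invariant Laurent polynomial without terms of negative height is constant. So $\delta/\Pi$ is a nonzero constant.
\end{proof}

\subsection{Deformed Verma modules}

Let $D$ be the ring of Laurent polynomials in $u\in T$, localized at all $u^{2\beta}-q_\beta^{-2k}$ with $\beta>0$, $k\ge1$. It is a $Z$-algebra through $t=u^2$. Since $D$ has countable dimension, its maximal ideals are the points $u_0\in T$ with $u_0^2$ dominant. Hence $D$ is faithfully flat over $Z$.

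For a noetherian $D$-algebra $R$ let $\OO_R$ be the category of finitely generated $P$-graded $\U\otimes R$-modules which are locally finite for the algebra generated by the $E_i$, and on whose degree $\nu$ part $K_\lambda$ acts by $u^\lambda q^{(\lambda,\nu-\rho)}$. Let $M_R(\mu)$ be the Verma module generated in degree $\mu$. By \eqref{top}, $z\in Z$ acts on it as $z(tq^{2\mu})$.

Suppose that $R$ is complete and local, with residue field $\Bbbk$. Let $\tau$ be the image of $t$ in $T(\Bbbk)$, and define $W[\tau]$ and $*$ as in \ref{s-bimod}. Let $L(\mu)$ be the simple quotient of $M_\Bbbk(\mu)$. For a $\tau$-dominant $\lambda$, let $\lambda^-$ be the antidominant element of $W[\tau]*\lambda$. The next lemma collects standard facts.

\begin{lemma}\label{O}
(i) $M_\Bbbk(\mu)$ is simple if and only if $\mu$ is antidominant. Its composition factors $L(\nu)$ satisfy $\nu\in W[\tau]*\mu$.

(ii) $L(\nu)$ has a projective cover $\PP(\nu)$ in $\OO_R$. It has a Verma flag in which $M_R(\mu)$ occurs $[M_\Bbbk(\mu):L(\nu)]$ times, and $\Hom(\PP(\nu),M_R(\mu))$ is free of this rank. Projectivity and homomorphisms out of projectives are compatible with base change.

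(iii) $\OO_R$ is the direct sum of subcategories $\OO^\lambda$, one for each orbit $W[\tau]*\lambda$ with $\lambda$ $\tau$-dominant. The module $M_R(\lambda)$ is projective. The flag of $\PP_\lambda:=\PP(\lambda^-)$ contains each Verma module of $\OO^\lambda$ exactly once.
\end{lemma}

\begin{proof}
Let $\mathrm p$ be Kostant's partition function. Up to a unit, the Shapovalov determinant of $\mathsf M_u$ in depth $\nu$ is $\prod_{\beta>0,k\ge1}(u^{2\beta}-q_\beta^{2k})^{\mathrm p(\nu-k\beta)}$ \cite[1.9]{DK}. This formula and the resulting Jantzen sum formula give (i).

Part (ii) uses only the triangular decomposition, as in \cite{So1,Fi}. On modules whose degrees satisfy a fixed upper bound, the functor $X\mapsto X_\nu$ is represented by a module with a Verma flag, compatibly with base change. Lifting idempotents gives projective covers, and BGG reciprocity gives their flags. By (i) they do not depend on the bound once it is large.

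Only the last claim of (iii) needs a further argument. As $\U^-$ is a domain, a simple submodule of $M_\Bbbk(\mu)$ is a Verma module, so it is $L(\lambda^-)=M_\Bbbk(\lambda^-)$. If this factor occurred twice, we would get $\mathrm p(\nu+\mu-\lambda^-)\ge2\mathrm p(\nu)$ for all $\nu$. This contradicts the polynomial growth of $\mathrm p$.
\end{proof}

By (ii), if $\nu$ is minimal among the weights in the flag of a projective module, then $\PP(\nu)$ is a summand of that module.

From now on $R$ is the completion of $D$ at a point $u_0$. We put $\tau=u_0^2$, denote its class by $\chi$, and write $M=M_R(0)$. This ring $R$ is the one of \ref{s-bimod}.

\begin{prop}\label{kostant}
The action of $\B$ on $M$ gives isomorphisms
\[
\Hom_\F(V,V')\otimes_ZR\cong\Hom_{\OO_R}(V\otimes M,V'\otimes M).
\]
\end{prop}

\begin{proof}
By adjunction we may assume that $V'$ is trivial. The module $V\otimes M$ is projective, and $M_R(\mu)$ occurs $\dim V_\mu$ times in its flag. So both sides are free of rank $\dim V_0$, and it suffices to prove injectivity modulo the maximal ideal. Suppose that $\phi(V)$ kills $M_\C(0)$. Then it kills the submodule $M_\C(0^-)$, and \eqref{top} gives $\tilde\phi(t)=0$ for $t=\tau q^{2\cdot0^-}$. Since $0^-$ is antidominant, Proposition \ref{prv} yields $\phi\in\m_\chi H(V)$.
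\end{proof}

In particular $\B$ acts faithfully on $M$. For $z\in Z$ consider the map $V\to V\otimes\B$, $v\mapsto l'(z_{(1)})l''(z_{(3)})v\otimes z_{(2)}$. By \eqref{ell} it induces on $V\otimes M$ the action of the central element $\ell(z)$. By faithfulness, these maps are morphisms of $\F$ and define an action of $Z$ on the identity functor of $\F$. We call it the \emph{left action}.

\subsection{The Whittaker functor}

Choose $\kappa_j\in T$ with $\kappa_j^{\alpha_i}=q^{(\alpha_i,\alpha_j)}$ for $i<j$ and $\kappa_j^{\alpha_i}=1$ for $i\ge j$. Let $\Xi$ have a basis $\xi_\nu$, $\nu\in P$, with $\xi_\nu$ of degree $-\nu$. Put $\xi_\nu F_j=\kappa_j^\nu\,\xi_{\nu+\alpha_j}$. These operators are invertible and satisfy $F_iF_j=q^{(\alpha_i,\alpha_j)}F_jF_i$ for $i<j$. If $F_i$ is invertible and $\sigma_i$ denotes conjugation by $F_i$, the Serre relation reads
\begin{equation}\label{serre}
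\prod_{r=0}^{-a_{ij}}(\sigma_i-q_i^{a_{ij}+2r})(F_j)=0 .
\end{equation}
Hence $\Xi$ is a graded right $\U^-$-module. A homogeneous element of $\U^-$ acts on it as a scalar multiple of an ordered monomial in the $F_j$.

Over any noetherian $D$-algebra define $\V X$ to be the degree zero part of $\Xi\otimes_{\U^-}X$. This functor is right exact, it is exact on modules with Verma flags, and it commutes with base change. It sends Verma modules to free modules of rank one. The algebra $Z$ acts on $\V X$ from the left through $\ell$.

\begin{lemma}\label{shap}
Let $\beta>0$ and $k\ge1$. On the hypersurface $u^{2\beta}=q_\beta^{2k}$ there is a regular map $u\mapsto\theta(u)\in\U^-_{-k\beta}$ such that, at every point, $\theta(u)m\in\mathsf M_u$ is a singular vector and $\theta(u)$ acts invertibly on $\Xi$.
\end{lemma}

\begin{proof}
We use complex powers of the $F_i$, as in \cite{MFF}, and induction on the height of $\beta$. For $\beta=\alpha_i$ take $F_i^k$. Otherwise choose $i$ with $c=\langle\beta,\alpha_i^\vee\rangle>0$, and let $\theta'$ be the map for $s_i\beta$.

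By \eqref{serre}, $\sigma_i$ is diagonalizable on the Ore localization $\U^-[F_i^{-1}]$, with eigenvalues $q_i^d$, $d\in\mathbb Z$. Let $\theta'(s_iu)=\sum_d\theta'_d$ be the eigenspace decomposition, and put
\[
\theta(u)=F_i^{kc}\sum\nolimits_du^{-d\alpha_i}\,\theta'_d .
\]
Monomials in the operators $F_j$ on $\Xi$ are eigenvectors of $\sigma_i$. So exactly one $\theta'_d$ acts nontrivially on $\Xi$, and $\theta(u)$ acts invertibly for every $u$.

It remains to show that $\theta(u)$ lies in $\U^-$ and gives a singular vector. These conditions are closed. The points with $u^{-\alpha_i}=q_i^p$, $p\ge1$, are Zariski dense in the hypersurface, because $\alpha_i$ and $\beta$ are not proportional. Take such a point and let $m'$ generate $\mathsf M_{s_iu}$. Then $F_i^pm'$ generates a copy of $\mathsf M_u$, and
\[
\theta(u)F_i^p=F_i^{p+kc}\theta'(s_iu).
\]
The vector $F_i^{p+kc}\theta'(s_iu)m'$ is singular, and $K_{\alpha_i}$ acts on it by a negative power of $q_i$. The operator $F_i$ is locally nilpotent on $\mathsf M_{s_iu}/\mathsf M_u$. So the image of this vector in the quotient is zero, and the vector lies in $\U^-F_i^pm'$. This proves both conditions.
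\end{proof}

\begin{lemma}\label{repr}
On modules in $\OO^\lambda$ with a Verma flag, $\V\cong\Hom(\PP_\lambda,-)$.
\end{lemma}

\begin{proof}
Choose $x\in\V\PP_\lambda$ mapping to a generator of $\V M_R(\lambda^-)$, and consider the natural map $f\mapsto(\V f)(x)$. Let $\mu\in W[\tau]*\lambda$. Repeated use of Lemma \ref{shap} gives a map $M_\C(\lambda^-)\to M_\C(\mu)$ which $\V$ turns into an isomorphism. Lift its composite with $\PP_\lambda\to M_\C(\lambda^-)$ to $f:\PP_\lambda\to M_R(\mu)$. Then $(\V f)(x)$ generates $\V M_R(\mu)$. Both functors take free rank one values on Verma modules, so the natural map is bijective there. Exactness gives the general case.
\end{proof}

\subsection{The local structure of the category $\F$}\label{s-local}

For $\tau$-dominant $\lambda$ put $R^\lambda=R^{W_\lambda}$. The map $z\mapsto f=z(\tau q^{2\lambda}e^x)$ has dense image in $R^\lambda$, and $z$ acts on $M_R(w*\lambda)$ as $w(f)$. Over the fraction field of $R$, a module with a Verma flag is a direct sum of Verma modules. Hence $Z\otimes R$ acts on such modules in $\OO^\lambda$ through its quotient
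\[
C_\lambda=R^\lambda\otimes_{R^{W[\tau]}}R\ \subseteq\prod_{w\in W[\tau]/W_\lambda}R .
\]

\begin{lemma}\label{struktur}
We have $\End\PP_\lambda=C_\lambda$. The functor $\V$ from projectives of $\OO^\lambda$ to $C_\lambda$-modules is fully faithful.
\end{lemma}

\begin{proof}
Both claims concern maps between reflexive $R$-modules. So it suffices to prove them after base change to the completed local ring $R'$ of a prime of height one. The integral root system over $R'$ is $\{\pm\beta\}$ if this prime is generated by some $\beta\in\Phi[\tau]$, and it is empty otherwise. Thus $W[\tau]*\lambda$ splits into blocks with one or two elements. The inertia group of the prime is $\{1,s_\beta\}$ or trivial, respectively. So $C_\lambda\otimes R'$ splits in the same way, into factors $R'$ and $C'=\{(a,b)\in R'\times R'\mid a\equiv b\bmod\beta\}$.

For a block with one element both claims are clear. Consider a block with two Verma modules $M^+,M^-$. By Lemma \ref{O}, its indecomposable projectives are $M^+$ and a module $\PP^-$ with an exact sequence
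\[
0\to M^+\to\PP^-\to M^-\to0 .
\]
The component of $\PP_\lambda\otimes R'$ contains each Verma module once, so it is $\PP^-$. The ring $\End\PP^-$ is a local subring of $R'\times R'$ containing $C'$. Hence it equals $C'$.

By Lemma \ref{repr}, $\V$ is therefore bijective on morphisms out of $\PP^-$. It is also bijective on $\End M^+=R'$. Finally, every map $M^+\to\PP^-$ lands in $M^+$, and every $C'$-linear map $\V M^+\to\V\PP^-$ lands in $\V M^+$. This settles the remaining case.
\end{proof}

The weight $\rho$ is $\tau$-dominant and $W_\rho=1$. Let $V$ be simple with extremal weight $\lambda-\rho$. Tensoring with $V$ or $V^*$ and projecting gives exact biadjoint functors $\pi_\lambda:\OO^\rho\to\OO^\lambda$ and $\pi^\lambda:\OO^\lambda\to\OO^\rho$.

\begin{lemma}\label{transl}
For projective $X$ we have $\V\pi_\lambda X\cong\V X$ as $C_\lambda$-modules, and $\V\pi^\lambda X\cong R\otimes_{R^\lambda}\V X$ as $C_\rho$-modules.
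\end{lemma}

\begin{proof}
For the action $*$, the point $\rho$ lies in the open dominant chamber and $\lambda$ in its closure. Hence $|w'*\lambda-w*\rho|\ge|\lambda-\rho|$, with equality only if $w'*\lambda=w*\lambda$. It follows that $\pi_\lambda M_R(w*\rho)=M_R(w*\lambda)$, and that $\pi^\lambda M_R(w*\lambda)$ has a flag with factors $M_R(wy*\rho)$, $y\in W_\lambda$.

So the projective module $\pi^\lambda\PP_\lambda$ contains each Verma module of $\OO^\rho$ once, and it equals $\PP_\rho$. Adjunction and Lemma \ref{repr} give a natural $R$-linear isomorphism $\V\pi_\lambda\cong\V$. It respects the left action of $R^\lambda$ on Verma modules. Passing to the fraction field, we see that it does so in general. Lemma \ref{struktur} now yields
\[
\V\pi^\lambda X=\Hom(\pi_\lambda\PP_\rho,X)=\Hom_{C_\lambda}(C_\rho,\V X)=\Hom_{R^\lambda}(R,\V X).
\]
This is $R\otimes_{R^\lambda}\V X$, because $R$ is a free Frobenius extension of $R^\lambda$.
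\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{local}
For each $\chi\in T/W$ there is a $Z_\chi$-linear functor $\W_\chi$ from $\F\otimes Z_\chi$ to $(Z,Z_\chi)$-bimodules, with $\W_\chi\one\cong Z_\chi$, such that the following holds for every point $u_0$ of $D$ over $\chi$.

(i) $\W_\chi V\otimes_{Z_\chi}R$ is naturally isomorphic to the image under $\V$ of the component of $V\otimes M$ in $\OO^0$.

(ii) $\F\otimes Z_\chi$ is a direct sum of two subcategories. The functor $\W_\chi$ kills one of them and is an equivalence from the other onto $\Y_\tau$.
\end{thm}

\begin{proof}
The algebras $\End_\F(V)\otimes Z_\chi$ and $\End_\F(V)\otimes R$ are complete and have the same reduction. By lifting of idempotents and Proposition \ref{kostant}, the isomorphism classes in $\F\otimes Z_\chi$ correspond bijectively to those of summands of the modules $V\otimes M$. So $\F\otimes Z_\chi$ is the direct sum of the part $\F^0$ belonging to $\OO^0$ and a complement.

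If $0^-$ is a weight of $V$, then $\PP_0$ is a summand of $V\otimes M$. Let $X_\chi$ be the corresponding object. It is independent of $u_0$. Indeed, $\PP_0$ is the only indecomposable projective whose flag contains all Verma modules of $\OO^0$. So among the indecomposable objects with a nonzero morphism to $\one$, the object $X_\chi$ is the unique one with the smallest annihilator in $Z\otimes Z_\chi$.

Put $\W_\chi=\Hom(X_\chi,-)$, with the left action of $Z$. Lemma \ref{repr} gives (i) and $\W_\chi\one\cong Z_\chi$. Since $R$ is free over $Z_\chi$, Lemma \ref{struktur} shows that $\W_\chi$ is fully faithful on $\F^0$. It remains to find its image.

For each simple reflection $r=s_\beta$ of $W[\tau]$ there is a $\tau$-dominant $\lambda$ with $W_\lambda=\{1,r\}$. This holds because $\langle P,\beta^\vee\rangle=\mathbb Z$, so that $P$ meets the wall of $r$ in an affine lattice of full rank. Put $\Theta_r=\pi^\lambda\pi_\lambda$ and $\Theta_\bs=\Theta_{r_1}\cdots\Theta_{r_m}$. By Lemma \ref{transl},
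\begin{equation}\label{BS}
\V\bigl(\pi_0\Theta_\bs M_R(\rho)\bigr)\cong Y(\bs),\qquad
\V\bigl(\pi_0\Theta_\bs\pi^0M\bigr)\cong Y(\bs)\otimes_{Z_\chi}R .
\end{equation}

Let $w=r_m\cdots r_1$ be reduced. The flag of $\pi_0\Theta_\bs M_R(\rho)$ involves the weights $y*0$ with $y\le w$, and $w*0$ is minimal among them. So every indecomposable projective of $\OO^0$ is a summand of such a module. For $X\in\F^0$ the bimodule $\W_\chi X$ is a summand of $\W_\chi X\otimes R$. By the first formula of \eqref{BS} it belongs to $\Y_\tau$.

Conversely, $\pi_0\Theta_\bs\pi^0M$ is a summand of some $V\otimes M$, so it corresponds to an object $X\in\F^0$. By the second formula of \eqref{BS}, $Y(\bs)$ is a summand of a sum of copies of $\W_\chi X$. The image of $\F^0$ is closed under summands, so it is all of $\Y_\tau$.
\end{proof}

\section{Classification of bicovariant differential calculi on $\OO(G_q)$}

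\subsection{The main results}

\begin{thm}\label{main}
Let $G$ be simple and simply connected, and suppose that $q$ is not a root of unity. The lattice of invariant ideals $I$ of $\OO(G_q)$ is isomorphic to the lattice of sieves $N$ in $\Y$, in such a way that $N(\one)=I\cap Z$.

Consequently, the isomorphism classes of \emph{all} bicovariant FODC over $\OO(G_q)$ are in bijection with the families of linear subspaces $N_\bi\subseteq\Hom_{Z\text{-}Z}(Y_\bi,Z)$ such that
\begin{itemize}
\item[(a)] $N_\bi\circ\Hom_{Z\text{-}Z}(Y_{\mathbf j},Y_\bi)\subseteq N_{\mathbf j}$ for all words $\bi,\mathbf j$;
\item[(b)] all values of the maps in $N_\emptyset$ vanish at $q^{2\rho}$.
\end{itemize}
Quotient calculi correspond to larger families, and sums of calculi to intersections.
\end{thm}

Fix a dominant point $\tau$ in each class $\chi$, with $\tau=q^{2\rho}$ for $\chi_0$. By Proposition \ref{Ylocal}, the completion of $N$ at $\chi$ is a sieve $N^\chi=(N^\chi_p)$ in $\Y_\tau$. These \emph{local sieves} determine the calculus.

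\begin{cor}\label{fintype}
The calculi $\Gamma$ whose space of biinvariant forms is finite dimensional correspond bijectively to the families $(N^\chi)$ of local sieves such that $N^{\chi_0}$ is proper and $\sum_{\chi,p}\dim H_p/N_p^\chi<\infty$. No condition links different points, and $\Gamma$ is the direct sum of its components at these points. For every $V$,
\[
\dim\Hom_\U(V,\C\oplus{}_{\rm inv}\Gamma)=\sum_{\chi,p}m_p^\chi(V)\,\dim H_p/N_p^\chi .
\]
The integers $m^\chi_p(V)$ are determined by the equations
\[
\dim V_{w*0}=\sum\nolimits_pm_p^\chi(V)\,d_p(w),\qquad w\in W[\tau],
\]
where $d_p(w)$ is the multiplicity of the character $f\mapsto w(f)$ in the left $Z_\chi$-module $Y_p\otimes_{Z_\chi}\mathrm{Frac}\,R$.
\end{cor}

\begin{cor}\label{inner}
A bicovariant FODC is inner if and only if $N^{\chi_0}$ contains the $n$ multiplication maps $R\otimes_{R^{s_i}}R\to R$, $i=1,\dots,n$.
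\end{cor}

The next statement is the known finite dimensional classification \cite{HS,BS}. We show how it arises from the general one.

\begin{cor}\label{findim}
The finite dimensional bicovariant FODC correspond to the finite sets of pairs $(\zeta,\lambda)\ne(1,0)$, where $\zeta$ is central in $G$ and $\lambda$ is a dominant weight. Such a calculus is a direct sum of irreducible calculi of dimensions $(\dim V(\lambda))^2$, located at the points $\zeta q^{2(\lambda+\rho)}$.
\end{cor}

The centre of $G$ acts on $T$ by translations which commute with $\widehat W$. Hence it acts on the set of sieves.

\begin{cor}\label{isog}
Let $C$ be a central subgroup of $G$. The bicovariant FODC over $\OO((G/C)_q)$ correspond bijectively to the $C$-invariant families $(N_\bi)$ satisfying (a) and (b).
\end{cor}

\subsection{Proof of the main results}

\begin{lemma}\label{descent}
Let $H$ be a finitely generated $Z$-module, and let a submodule $N^\chi\subseteq H\otimes Z_\chi$ be given for each $\chi$. Suppose that a submodule $N'\subseteq H\otimes D$ has completion $N^\chi\otimes R$ at every point $u_0$ of $D$, where $\chi$ is the class of $u_0^2$. Then the $N^\chi$ are the completions of a unique submodule of $H$.
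\end{lemma}

\begin{proof}
The ring $D\otimes_ZD$ is noetherian and has countable dimension. Its maximal ideals are therefore the pairs of points of $D$ over a common $\chi$. After completion at such a pair, both pullbacks of $N'$ become the base change of $N^\chi$. So the two pullbacks are equal. By faithfully flat descent, $N'=N\otimes D$ for a submodule $N\subseteq H$. Its completions are the $N^\chi$, and they determine it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{idsieve} we have to compare sieves $I(-)$ in $\F$ with sieves in $\Y$. By Theorem \ref{local}(ii) and Proposition \ref{Ylocal}, $\W_\chi$ induces a lattice isomorphism between the sieves in $\F\otimes Z_\chi$ and those in $\Y\otimes Z_\chi$. We show that these isomorphisms and their inverses take the completions of a global sieve to the completions of a global sieve.

Abbreviate $\V_D(V)=\V(V\otimes M_D(0))$. This is a functor from $\F\otimes D$ to finitely generated $Z\otimes D$-modules, and $\V_D(\one)=D$. For a sieve $I(-)$ in $\F$ put
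\[
N'_\bi=\sum_V\ \sum_{\phi\in I(V)}\V_D(\phi)\circ\Hom_{Z\otimes D}\bigl(Y_\bi\otimes D,\V_D(V)\bigr).
\]
This is a submodule of $\Hom_{Z\text{-}Z}(Y_\bi,Z)\otimes D$, and its formation commutes with flat base change. Over $R$, the map $\V_D(\phi)$ vanishes on the components outside $\OO^0$. By Theorem \ref{local}(i), the completion of $N'_\bi$ at $u_0$ is therefore the base change to $R$ of
\[
\sum_V\ \sum_{\phi\in I(V)}\W_\chi(\phi)\circ\Hom(Y_\bi\otimes Z_\chi,\W_\chi V).
\]
This module depends only on $\chi$. It is the value on $Y_\bi$ of the sieve which corresponds to $I(-)\otimes Z_\chi$. Lemma \ref{descent} gives submodules $N_\bi$ with these completions. They satisfy (a), since inclusions can be tested after completion.

Conversely, let $(N_\bi)$ satisfy (a). Let $I'(V)$ consist of all $\phi\in H(V)\otimes D$ with
\[
\V_D(\phi)\in\sum\nolimits_\bi N_\bi\circ\Hom_{Z\otimes D}\bigl(\V_D(V),Y_\bi\otimes D\bigr).
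\]
This construction also commutes with flat base change. By Theorem \ref{local}(i), its completion at $u_0$ is the base change of the sieve in $\F\otimes Z_\chi$ which corresponds to $N\otimes Z_\chi$. Lemma \ref{descent} gives a sieve in $\F$ with these completions.

The two constructions preserve inclusions and are inverse to each other, because this is true after every completion. Since $\W_\chi$ is $Z_\chi$-linear and preserves $\one$, we have $N(\one)=I\cap Z$. As $\T$ is free over $Z$, the $N_\bi$ determine the sieve, and $N_\emptyset=\Hom_Z(\T,I\cap Z)$.

Finally, $\varepsilon$ is $\U$-invariant, so $\varepsilon(I)=\varepsilon(I\cap Z)$. Hence $I\subseteq\A^+$ is equivalent to (b). The assertions on calculi now follow from \ref{s-basic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fintype}]
The space of biinvariant forms is $\m_{\chi_0}/(I\cap Z)$. The ideal $I\cap Z$ kills $\A/I$ and all $H_p/N_p^\chi$. If it has finite codimension, the stated sum is finite, and $\A^+/I$ is the direct sum of its primary components over $Z$.

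Conversely, let such a family be given, and let $I^\chi(-)$ be the corresponding sieves in $\F\otimes Z_\chi$. By the Chinese remainder theorem, the kernels of $H(V)\to\bigoplus_\chi(H(V)\otimes Z_\chi)/I^\chi(V)$ form a sieve with these completions.

Write $\W_\chi V=\bigoplus_pY_p^{\oplus m_p^\chi(V)}$. Then $\Hom_\U(V,\A/I)=H(V)/I(V)$ has the stated dimension. The equations for $m_p^\chi(V)$ count the factors $M_R(w*0)$ of $V\otimes M$. Their solution is unique, because the Verma multiplicities of distinct indecomposable projectives are linearly independent by Lemma \ref{O}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{inner}]
By \ref{s-basic}, the calculus is inner if and only if $(1-z)\A^+\subseteq I$ for some $z\in\m_{\chi_0}$. The right ideal $\A^+$ is finitely generated. So this condition says that $I$ and $\A^+$ have the same local sieve at $\chi_0$.

At this point $Z_{\chi_0}=R$ and $W[\tau]=W$. Since $R$ is local, there is a unique maximal proper sieve. It belongs to $\A^+$, which has codimension one. Let $N$ be the sieve generated by the $n$ multiplication maps. The composites $R\to R\otimes_{R^{s_i}}R\to R$ form the ideal $\alpha_iR$, so $N(\one)$ is the maximal ideal of $R$. Every bimodule map $f:X\otimes_{R^{s_i}}R\to R$ is $f|_X\otimes\mathrm{id}$ followed by multiplication. So $N$ contains all maps $Y(\bs)\to R$ with $\bs\ne\emptyset$. Hence $N$ is the maximal proper sieve.
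\end{proof}

\begin{proof}[Proof of Corollary \ref{findim}]
By Corollary \ref{fintype} it suffices to find the proper invariant ideals $I$ of finite codimension which contain a power of some $\m_\chi$. Projectivity of $V\otimes M$ and Proposition \ref{kostant} give
\begin{equation}\label{IM}
\Hom(V\otimes M,IM)=I(V)\otimes R .
\end{equation}
So $IM\ne M$, and $IM$ determines $I$. On $M/IM$ the elements $K_{2\omega_i}\in\ell(\B)$ satisfy polynomial equations, and the maximal ideal of $R$ acts nilpotently. Hence $M/IM$ is a finite dimensional $\U$-module. The $K_\lambda$ act semisimply on such a module, so the maximal ideal of $R$ kills it. Thus $M/IM$ is a finite dimensional quotient of $M_\C(0)$, which must be $L=L(0)$.

This forces $\tau=\zeta q^{2(\lambda+\rho)}$ and shows that $I$ is unique. For such $\tau$, the annihilator of $L$ is an ideal of the required kind. It is maximal by uniqueness. By \eqref{IM}, $\Hom_\U(V,\A/I)=\Hom(V\otimes M,L)=\Hom_\U(V,\End L)$. Hence $\dim\A/I=(\dim V(\lambda))^2$. The points $\zeta q^{2(\lambda+\rho)}$ lie in distinct $W$-orbits, and the pair $(1,0)$ gives $I=\A^+$.
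\end{proof}

\begin{proof}[Proof of Corollary \ref{isog}]
The group $C$ acts on $\A$ by translations, and $\OO((G/C)_q)=\A^C$. The associated grading of $\A$ is strong, because the coefficient matrix of each $V(\lambda)$ is invertible. So $I\mapsto I\A$ is a bijection from the right ideals of $\A^C$ onto the $C$-stable right ideals of $\A$. It respects $\U$-stability and the condition $\varepsilon(I)=0$.

The group $C$ also acts on $\B$ and on $\F$, compatibly with both actions of $Z$. It permutes the objects $X_\chi$, by their characterization in the proof of Theorem \ref{local}. Hence the bijection of Theorem \ref{main} is $C$-equivariant.
\end{proof}

\section{Explicit form of the local sieves}

If $W[\tau]=W_0$, then each $Y(\bs)$ is a sum of copies of $Z_\chi$. In this case a local sieve is simply an ideal of $Z_\chi$. This covers all dominant $\tau$ outside the hypersurfaces $t^\beta=q_\beta^{2k}$ with $\beta>0$, $k\ge1$.

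Now suppose that $W_0=1$ and that $\Phi[\tau]$ has rank one or two. The rank of $G$ is arbitrary. Write $x\lessdot y$ if $y$ covers $x$ in the Bruhat order of $W[\tau]$. We attach a linear form $\gamma_{xy}\in R$ to each such pair. If $x=1$ and $y=s_\beta$, put $\gamma_{xy}=\beta$. Otherwise let $x'$ be the other element covered by $y$. Choose $\eta\ne0$ in the span of $\Phi[\tau]$ with $y\eta=x'\eta$, and put $\gamma_{xy}=\eta-y\eta$.

\begin{prop}
Under these assumptions, the sieves in $\Y_\tau$ are the families $(\aaa_w)_{w\in W[\tau]}$ of ideals of $R$ such that
\[
\gamma_{xy}\,\aaa_y\subseteq\aaa_x\subseteq\aaa_y\qquad\text{whenever }x\lessdot y .
\]
\end{prop}

\begin{proof}
By \cite[\S4]{So3}, the indecomposable bimodule $Y_w$ is the image of $R\otimes R$ in $\prod_{z\le w}R$ under $f\otimes g\mapsto(z(f)g)_z$. A morphism $Y_v\to Y_y$ is given by the image $b$ of the unit. This can be any element with $b_z=0$ for $z\not\le v$. In particular $H_w$ is freely generated by the projection to the component $z=1$. So a sieve is a family of ideals with $b_1\aaa_y\subseteq\aaa_v$ for all such $b$. The conditions with $v\ge y$ say that the family is increasing. If $v\not\ge y$, then $b_y=0$. We treat these conditions by induction on the length of $y$.

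If $y=s_\beta$ is simple, then $b_1$ ranges over $\beta R$, and the claim is clear. Let $y$ cover two elements $x,x'$. For $f\in R$ put $b^f=(z(f)-y(f))_z\in Y_y$. The elements vanishing at $y$ form the ideal generated by the $b^f$ with $f$ in the span of $\Phi[\tau]$. Those vanishing at $y$ and $x'$ form the ideal generated by the $b^f$ with $f\in R^r$, where $r$ is the reflection $y^{-1}x'$. Since $R^r=R^{W[\tau]}[\eta]$, the latter ideal is generated by $b^\eta$.

All other components of $b^\eta$ are nonzero. So $b^\eta$ embeds $Y_x$ into $Y_y$ with this ideal as image, and it gives the condition $\gamma_{xy}\aaa_y\subseteq\aaa_x$. Every morphism $Y_v\to Y_y$ with $v\le x$ factors through this embedding, and the same holds for $x'$. It remains to consider $v\ne y$ of the same length as $y$. The two forms $\eta$ attached to $x$ and $x'$ are linearly independent. Hence every morphism $Y_v\to Y_y$ factors through $Y_x\oplus Y_{x'}$. So all further conditions follow from the stated ones.
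\end{proof}

\begin{ex}
Let $G=SL(3)$ and $\tau=\zeta q^{2(\lambda+\rho)}$. A local sieve consists of six ideals of $R=\C[[\alpha_1,\alpha_2]]$ satisfying
\[
\alpha_i\aaa_{s_i}\subseteq\aaa_1\subseteq\aaa_{s_i},\qquad
\alpha_{3-i}\aaa_y\subseteq\aaa_{s_i}\subseteq\aaa_y,\qquad
(\alpha_1+\alpha_2)\aaa_{w_0}\subseteq\aaa_y\subseteq\aaa_{w_0}
\]
for $i=1,2$ and $y=s_1s_2,\,s_2s_1$. Let $\m$ be the maximal ideal of $R$. For $\tau\ne q^{2\rho}$, the calculus of \cite{HS} is the solution with $\aaa_1=\m$ and $\aaa_w=R$ for $w\ne1$.

Now take $\tau=q^{2\rho}$. The calculi without nonzero biinvariant forms are concentrated at this point and have $\aaa_1=\m$. They correspond to the nonempty lower sets $\{w\mid\aaa_w=\m\}$ in the Bruhat order of $S_3$. There are eight such sets, and $\{1\}$ gives the zero calculus. So $\OO(SL_q(3))$ has exactly seven nonzero bicovariant FODC without nonzero biinvariant forms. They are infinite dimensional, and none of them is inner.
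\end{ex}

\end{document}
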